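\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bB}{\mathbb B}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\bk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\pr}{pr}

\title{Intersection probabilities for Gaussian polytopes\\ and a principal rotational formula}
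\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kabluchko and Zaporozhets computed the probability that a Gaussian polytope contains a Gaussian or a deterministic point. We compute the probability that any number of independent Gaussian polytopes, with arbitrary sample sizes and variances, have a common point, and the probability that they have one in a prescribed convex body. Both follow from a kinematic formula for the orthogonal group, without translations, which holds for all compact convex sets. It also gives the expected intrinsic volumes of the intersection. As an application, we show that $m$ Gaussian samples of size $n$ in $\R^d$ begin to form a Tverberg partition at $n=\log_2m+(d-1)\log_2\log_2m+O(1)$, and we find the limiting probability in this window. The proof rests on computing the law of the Lagrange multipliers at the common point of least norm, which becomes simple in dimension $d+2$.
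\end{abstract}

\section{Statement of main results}

\subsection{Introduction}
Write $\cP_{n,d}$ for the convex hull of a standard normal sample of size $n$ in $\R^d$. Throughout, $d\ge2$. Wendel's theorem \cite{Wendel} gives
\begin{equation}\label{eq:wendel}
\P[0\notin\cP_{n,d}]=2^{1-n}\sum_{i=0}^{d-1}\binom{n-1}{i}.
\end{equation}
Kabluchko and Zaporozhets \cite{KZ} replaced the origin by $\sigma X$, with $X$ an independent standard normal point, and expressed the answer through volumes of regular spherical simplices. A Laplace inversion then allowed them to treat a deterministic point. Since $\{X\}$ is itself a Gaussian polytope, their main theorem is the case $m=2$, $n_2=1$ of the following problem. Given independent polytopes $P_j$ distributed as $\cP_{n_j,d}$, and numbers $\sigma_j>0$, find
\begin{equation}\label{eq:problem}
\P[\sigma_1P_1\cap\dots\cap\sigma_mP_m\ne\varnothing].
\end{equation}
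This is the probability that the $m$ samples form a \emph{Tverberg partition} of their union.

The results of \cite{KZ} now have counterparts for beta distributions \cite{KSt}, for Gaussian points with unequal variances \cite{KSc} and for Brownian convex hulls \cite{KBrown}. For $m=2$, problem \eqref{eq:problem} concerns linear separability. Cover \cite{Cover} solved it when the points are assigned to the two samples by fair coins. For Gaussian samples of prescribed sizes, exact formulas follow from the work of Kuchelmeister \cite{Kuch}; see also \cite{FNP} for $d+2$ points. The Gaussian calculations use that the kernel of a Gaussian matrix is a uniform random subspace. For $m\ge3$ the linear system describing a common point no longer has this property. We know of no general formula in that case. De Loera and Hogan \cite{DLH} gave upper and lower bounds.

We solve \eqref{eq:problem} for all values of the parameters. The solution comes from a formula for the probability that arbitrary convex bodies, rotated independently about the origin, have a common point. The question of such a \emph{principal rotational formula} is discussed by Jensen and Kiderlen \cite{JK}. The closest results known to us are the conic kinematic formula \cite[Section~6.5]{SW}, in which all sets are cones, and the rotational Crofton formula of Jensen and Rataj \cite{JR}, in which a set is cut by a linear subspace.

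\subsection{Intersection probabilities}
Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and put $(d)_k=d!/(d-k)!$. The surface area of $\bS^{p-1}$ is $\omega_p$, and $\kappa_p=\omega_p/p$. We shall often use
\begin{equation}\label{eq:omega}
\omega_{p+2}=\frac{2\pi}{p}\,\omega_p,\qquad \omega_p\omega_{p+1}=\frac{2(2\pi)^p}{(p-1)!}.
\end{equation}
Integrals over faces and spheres refer to the Hausdorff measure of the appropriate dimension.

For $1\le k\le d$ put $\ell=d+1-k$. With $\lambda$ uniform on the simplex $\Delta=\{\lambda\in\R_+^\ell:\sum\lambda_i=1\}$, define
\begin{align}
W_\ell(\rho)&=\E\left[\frac{\ee^{-\rho^2/(2|\lambda|^2)}}{(2\pi|\lambda|^2)^{(d+1)/2}}
\left(1+\rho^2\,\frac{\ell-|\lambda|^{-2}}{\ell-1}\right)\right],\label{eq:W}\\
w_{n,k}(h,\rho)&=\frac1{(k-1)!}\binom n\ell\varphi^\ell(h)\Phi^{n-\ell}(h)W_\ell(\rho),\label{eq:w}\\
A_n(r)&=2\pi\int_{\{x\in\R^d:|x|>r\}}\frac{x_1}{|x|^d}\,w_{n,1}\Bigl(x_1,\sqrt{|x|^2-x_1^2}\Bigr)\dd x.\label{eq:A}
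\end{align}
For $\ell=1$ the last factor in \eqref{eq:W} is read as $1$. The function $W_\ell$ is positive, since $|\lambda|^2\ge1/\ell$; Remark~\ref{rem:W} reduces it to a one-dimensional integral. We shall see that $A_n(|x|)=\P[x\in\cP_{n,d}]$.

For $x,v\in\R^{d+2}$, $v\ne0$, set
\[
\tau_{j,k}(x,v)=\sigma_j^{-k}|v|^{k-d-2}\,w_{n_j,k}\Bigl(\frac h{\sigma_j},\frac\rho{\sigma_j}\Bigr),
\qquad h=\frac{\langle x,v\rangle}{|v|},\quad\rho=\sqrt{|x|^2-h^2}.
\]
For $\bk=(k_1,\dots,k_m)\in\mathbb N_0^m$ we write $|\bk|=\sum k_j$ and $J=J(\bk)=\{j:k_j>0\}$.

\begin{thm}\label{thm:gauss}
For all $m\ge1$, $n_1,\dots,n_m\ge1$ and $\sigma_1,\dots,\sigma_m>0$,
\begin{equation}\label{eq:gauss}
\P\Bigl[\bigcap_{j=1}^m\sigma_jP_j\ne\varnothing\Bigr]
=\prod_{j=1}^mA_{n_j}(0)+\sum_{1\le|\bk|\le d}(d)_{|\bk|}\int_{(\R^{d+2})^J}
\prod_{j\notin J}A_{n_j}\Bigl(\frac{|x|}{\sigma_j}\Bigr)\prod_{j\in J}\tau_{j,k_j}(x,v_j)\dd v_j,
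\end{equation}
where $x=-\sum_{j\in J}v_j$. Restricting the integrals to $|x|\le r$ gives the probability that there is a common point of norm at most $r$.
\end{thm}

All terms are nonnegative. The term indexed by $\bk$ accounts for a common point of least norm which lies in a face of codimension $k_j$ of the $j$-th polytope.

\begin{ex}
Let $m=2$, $n_2=1$ and $\sigma_1=1$. Only $\bk=(0,d)$ contributes, and \eqref{eq:gauss} becomes $\E A_{n_1}(\sigma_2|X|)$. Thus the two non-absorption probabilities computed in \cite{KZ} are $1-\E A_n(\sigma|X|)$ and $1-A_n(r)$. Formula \eqref{eq:A} also shows that $A_n$ is non-increasing, because $w_{n,1}(h,\rho)\ge w_{n,1}(-h,\rho)$ for $h\ge0$.
\end{ex}

\begin{rem}\label{rem:W}
Let $\widetilde W_\ell$ be \eqref{eq:W} without its last factor. For $\ell\ge2$ we have $W_\ell=\widetilde W_\ell+(\ell\rho^2\widetilde W_\ell+\rho\widetilde W_\ell')/(\ell-1)$. With $\Psi(z)=\sqrt{2\pi}\,\ee^{-z^2/2}\Phi(iz)$,
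\[
\widetilde W_\ell(\rho)=\frac{(-i)^k(\ell-1)!\,\omega_d}{(2\pi)^{d+1}}\int_{-1}^1(\Psi^\ell)^{(k)}(\rho t)\,(1-t^2)^{d/2-1}\dd t.
\]
To see this, write the $(d+1)$-dimensional normal density in \eqref{eq:W} as a Fourier integral in polar coordinates with radius $s$, substitute $a=s\lambda\in\R_+^\ell$, and use $\Psi(z)=\int_0^\infty\ee^{-a^2/2+iza}\dd a$.
\end{rem}

\subsection{A principal rotational formula}
A \emph{convex body} is a non-empty compact convex subset of $\R^d$. Three characteristics of a convex body $K$ enter the formula. The first is $R(K)=\dist(0,K)$. The second is the proportion $q(K,r)$ of the sphere $r\bS^{d-1}$ that lies in $K$, with $q(K,0)=\one_K(0)$.

To define the third, suppose that $K$ is a polytope, regarded as one of its own faces. For a face $F$, let $N_F$ be its outer normal cone and $c_F$ the point of $\aff F$ nearest to $0$. For $1\le k\le d-1$ define a measure on $\R^d\times\bS^{d-1}$ by
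\begin{equation}\label{eq:Lambda}
\int f\dd\Lambda_k(K)=\sum_{\dim F=d-k}\int_F\int_{N_F\cap\bS^{d-1}}|x-c_F|^2f(x,u)\dd u\dd x.
\end{equation}

\begin{prop}\label{prop:mu}
The map $\Lambda_k$ has a weakly continuous extension to all convex bodies. For every convex body $K$ there are finite measures $\mu_k(K,r;\cdot)$ on $(-1,1)$, unique for almost every $r>0$, such that for all measurable $f\ge0$,
\begin{equation}\label{eq:mu}
\int f\Bigl(|x|,\frac{\langle x,u\rangle}{|x|}\Bigr)\dd\Lambda_k(K)
=\omega_d\,(d-1)_k\int_0^\infty r^{d-k+1}\int f(r,t)\,\mu_k(K,r;\mathrm dt)\dd r.
\end{equation}
\end{prop}

The first assertion is due to Hug and Schneider \cite{HS}, since $\Lambda_k$ is a contraction of one of their local tensor valuations. We include a short proof, which gives $\Lambda_k(K)$ explicitly in \eqref{eq:extension}.

For a polytope, let $\alpha_F(r)$ be the proportion of the sphere $\aff F\cap r\bS^{d-1}$ that lies in $F$. Polar coordinates about $c_F$ and \eqref{eq:omega} give
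\begin{equation}\label{eq:mupoly}
\mu_k(K,r;B)=\frac{\omega_{d+2-k}}{(d)_k\,\omega_{d+2}}\sum_{\dim F=d-k}
\Bigl(1-\frac{|c_F|^2}{r^2}\Bigr)_+^{(d-k)/2}\alpha_F(r)
\int_{N_F\cap\bS^{d-1}}\one_B\Bigl(\frac{\langle c_F,u\rangle}r\Bigr)\dd u.
\end{equation}

We also need a kernel that does not depend on the bodies. Let $|J|\ge2$ and $|\bk|\le d$. On $\{(p_j)\in(\R^{d+1})^J:\sum p_j=0\}$, take all but one of the $p_j$ as coordinates, and let $\Pi_\bk$ be the measure with density $\prod_{j\in J}(|p_j|^{k_j-d-1}/\omega_{d+1})$. For $t\in(-1,1)^J$ put $s_j=t_j/\sqrt{1-t_j^2}$ and
\begin{equation}\label{eq:H}
H_\bk(t)=\frac{(d+1-|\bk|)\,\omega_{d+2}}{\prod_{j\in J}(1-t_j^2)^{k_j/2}}\;
\Pi_\bk\Bigl\{\sum_{j\in J}s_j|p_j|<-1\Bigr\}.
\end{equation}
For two indices the kernel is elementary:
\begin{equation}\label{eq:H2}
H_{(k_1,k_2)}(t_1,t_2)=\frac{\omega_{d+2}}{\omega_{d+1}}\,
\frac{(-s_1-s_2)_+^{\,d+1-k_1-k_2}}{(1-t_1^2)^{k_1/2}(1-t_2^2)^{k_2/2}}.
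\end{equation}

\begin{thm}\label{thm:rot}
Let $K_1,\dots,K_m$ be any convex bodies, put $R_j=R(K_j)$, and let $\vartheta_1,\dots,\vartheta_m$ be independent and Haar distributed on $O(d)$. Then
\begin{equation}\label{eq:rot}
\P\Bigl[\bigcap_{j=1}^m\vartheta_jK_j\ne\varnothing\Bigr]
=\prod_{j=1}^m q(K_j,0)+\sum_{j:R_j>0}\ \prod_{i\ne j}q(K_i,R_j)+\int_0^\infty g(r)\dd r,
\end{equation}
where
\begin{equation}\label{eq:g}
g(r)=\frac1r\sum_{|\bk|\le d,\ |J|\ge2}(d)_{|\bk|}\prod_{j\notin J}q(K_j,r)
\int H_\bk(t)\prod_{j\in J}\mu_{k_j}(K_j,r;\mathrm dt_j).
\end{equation}
More precisely, let $D\in[0,\infty]$ be the distance from $0$ to the intersection, and let $R=\max R_j$. The first two terms in \eqref{eq:rot} add up to $\P[D=R]$, and $D$ has density $g$ on $(R,\infty)$.
\end{thm}

Every term contains exactly one factor for each body. By conditioning and Tonelli's theorem, the formula therefore extends to \emph{independent random convex bodies, all but at most one of which have $O(d)$-invariant laws}: one replaces $q$ and $\mu_k$ by their expectations and integrates over the laws of the $R_j$.

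For Gaussian polytopes these data are explicit. Let
\[
\beta(\mathrm dt)=\frac{\omega_{d+1}}{\omega_{d+2}}(1-t^2)^{(d-1)/2}\dd t
\]
be the law of one coordinate of a uniform point on $\bS^{d+1}$.

\begin{prop}\label{prop:gauss}
Let $P=\cP_{n,d}$ with $n\ge1$.
\begin{itemize}
\item[(a)] For $1\le k\le d-1$ and almost every $r$,
\[\E\mu_k(P,r;\mathrm dt)=\omega_{d+2}\,r^k\,w_{n,k}\bigl(rt,r\sqrt{1-t^2}\bigr)\beta(\mathrm dt).\]
\item[(b)] On $(0,\infty)$, the variable $R(P)$ has density $\omega_{d+2}\sum_{k=1}^d(d)_k\,r^{k-1}w_{n,k}(-r,0)$.
\item[(c)] If $|x|=r\ge0$, then $\P[x\in P]=\E q(P,r)=A_n(r)$.
\end{itemize}
\end{prop}

Inserting these expressions in Theorem~\ref{thm:rot} gives $\P[K\cap\sigma_1P_1\cap\dots\cap\sigma_mP_m\ne\varnothing]$ for every deterministic convex body $K$. The deterministic point in \cite{KZ} is the case $m=1$, $K=\{x\}$.

\subsection{Expected intrinsic volumes}
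By Fubini's theorem, the expected volume of $\bigcap\vartheta_jK_j$ is $\omega_d\int_0^\infty r^{d-1}\prod_jq(K_j,r)\dd r$. Theorem~\ref{thm:rot} gives its expected Euler characteristic. The remaining intrinsic volumes are as follows.

\begin{cor}\label{cor:V}
For $1\le i\le d-1$, with the convention $H_{(i,\mathbf0)}=1$,
\begin{multline*}
\E V_i\Bigl(\bigcap_{j=1}^m\vartheta_jK_j\Bigr)=\binom di\frac{i\kappa_d}{\kappa_{d-i}}
\sum_{|\bk|\le d-i}(d-i)_{|\bk|}\int_0^\infty r^{i-1}\prod_{j\notin J}q(K_j,r)\\
\times\int H_{(i,\bk)}(t_0,t)\,\beta(\mathrm dt_0)\prod_{j\in J}\mu_{k_j}(K_j,r;\mathrm dt_j)\dd r.
\end{multline*}
\end{cor}

\begin{proof}
Choose $M$ larger than the norm of every point of every $K_j$. For $c\in\R^i$ put $K_0(c)=\{c\}\times[-M,M]^{d-i}$. Kubota's formula \cite{SW} says that the expectation equals
\[
\binom di\frac{\kappa_d}{\kappa_i\kappa_{d-i}}\int_{\R^i}
\P\Bigl[\vartheta_0K_0(c)\cap\bigcap_{j=1}^m\vartheta_jK_j\ne\varnothing\Bigr]\dd c,
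\]
where $\vartheta_0$ is a further independent Haar element. Apply Theorem~\ref{thm:rot}. Only radii $r<M$ contribute. For $0<r<M$ we have $q(K_0(c),r)=0$, and \eqref{eq:mupoly} shows that $\mu_k(K_0(c),r;\cdot)=0$ for $k\ne i$ and that
\[
\int_{\R^i}\mu_i(K_0(c),r;\cdot)\dd c=\frac{\omega_i}{(d)_i}\,r^i\beta.
\]
The last identity follows from the projection density \eqref{eq:proj} below. Finally, $R(K_0(c))=|c|$ supplies the term $\bk=\mathbf0$.
\end{proof}

\subsection{The threshold for Tverberg partitions}
Take all $n_j=n$ and all $\sigma_j=1$, and fix $d$. De Loera and Hogan \cite{DLH} showed, for every balanced distribution with a density, that the transition in \eqref{eq:problem} occurs at $n\sim\log_2m$. For the Gaussian distribution, Theorem~\ref{thm:gauss} gives the second-order term and the limit inside the window.

Put $I(s)=\omega_d^{-1}\int_{\bS^{d-1}}\ee^{su_1}\dd u$, and let $U_1,U_2,\dots$ be independent and uniform on $\bS^{d+1}$.

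\begin{thm}\label{thm:threshold}
Suppose that $m,n\to\infty$ and $m2^{1-n}n^{d-1}/(d-1)!\to\theta\in[0,\infty]$. Then the probability \eqref{eq:problem} converges to $G_d(\theta)$, where $G_d(0)=1$, $G_d(\infty)=0$ and, for $0<\theta<\infty$,
\[
G_d(\theta)=\ee^{-\theta}+\sum_{k=1}^d\binom dk\Bigl(\frac\theta d\Bigr)^k
\int_{\R_+^k}\E\exp\Bigl\{\sum_{j=1}^k\langle y,U_j\rangle-\theta I(|y|)\Bigr\}\dd a,
\qquad y=-\sum_{j=1}^ka_jU_j.
\]
In particular, the transition takes place at $n=\log_2m+(d-1)\log_2\log_2m+O(1)$.
\end{thm}

\subsection{A low-dimensional example}
Let $d=2$. The substitution $y=(2\lambda_1-1)/|\lambda|$ in \eqref{eq:W} gives
\[
W_2(\rho)=(2\pi)^{-3/2}\ee^{-\rho^2}\int_{-1}^1(1+\rho^2y^2)\ee^{\rho^2y^2/2}\dd y=\frac{\varphi(\rho)}\pi.
\]
Take $n_1=n_2=2$ and all $\sigma_j=1$. Only $\bk=(1,1,0,\dots,0)$ contributes. By \eqref{eq:g} and \eqref{eq:H2}, the probability \eqref{eq:problem} equals
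\[
\frac8{\pi^2}\int_0^\infty\int_0^1\int_0^t\frac{rt}{\sqrt{1-t^2}}\,\ee^{-r^2(2+s^2+t^2)/2}\prod_{j=3}^mA_{n_j}(r)\dd s\dd t\dd r.
\]
For $m=3$, $n_3=3$, this is the probability that a given partition of seven Gaussian points into two pairs and a triple is a Tverberg partition. For $m=2$ its numerical value is $0.216\ldots$, in agreement with the known probability $\frac2\pi\arcsin\frac13$ that two Gaussian segments cross; see \cite{FNP}.

\section{Proof of Theorem~\ref{thm:rot}}
We treat flats first, then generic polytopes, and finally all convex bodies. In the first two subsections, $m\ge2$, all $k_j$ are positive, and $k=|\bk|$.

\subsection{The kernel}
\begin{lem}\label{lem:H}
Let $k\le d$. The function $H_\bk$ is continuous on $(-1,1)^m$ and bounded on $[-1+\eps,1)^m$ for every $\eps>0$. Moreover, put $x=-\sum a_jU_j$, with $U_j$ independent and uniform on $\bS^{d+1}$. For measurable $f\ge0$,
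\begin{equation}\label{eq:flight}
\int_{\R_+^m}\E f\Bigl(|x|,\Bigl(\frac{\langle x,U_j\rangle}{|x|}\Bigr)_j\Bigr)\prod_ja_j^{k_j-1}\dd a_j
=\int_0^\infty r^{k-1}\int f(r,t)H_\bk(t)\prod_j\beta(\mathrm dt_j)\dd r.
\end{equation}
\end{lem}

\begin{proof}
Put $\rho=\sum|p_j|$ and $b_j=|p_j|/\rho$. The measure $\Pi_\bk$ is homogeneous of degree $k-d-1$. Its image under $(\rho,b)$ is therefore $\rho^{k-d-2}\dd\rho\,\nu(\mathrm db)$ for a measure $\nu$ on the simplex. We claim that
\begin{equation}\label{eq:small}
\nu\{b_j\le\eps_j\text{ for all }j\}\le C\prod_j\eps_j^{k_j}\qquad(\eps_j>0).
\end{equation}
Indeed, restrict $\Pi_\bk$ to $1\le\rho\le2$ and split according to the index $i$ of the largest $|p_i|$. A non-empty part has $\eps_i\ge1/m$, and $|p_i|^{k_i-d-1}$ is bounded on it. Integrating each of the other variables over $|p_j|\le2\eps_j$ proves \eqref{eq:small}. In particular, $\nu$ is finite.

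With $S=-\sum b_js_j$, definition \eqref{eq:H} becomes
\begin{equation}\label{eq:Hnu}
H_\bk(t)=\omega_{d+2}\prod_j(1-t_j^2)^{-k_j/2}\int S_+^{d+1-k}\,\nu(\mathrm db),
\end{equation}
which is continuous. Suppose that all $s_j\ge-M$, where $M>0$, and that $S>0$. Then $S\le M$ and $b_j|s_j|\le M$ for all $j$. Hence $b_j\le(M+1)\sqrt{1-t_j^2}$, and \eqref{eq:small} gives the boundedness.

To prove \eqref{eq:flight}, put $v_j=a_jU_j$, replace the variable $v_m$ by $x$, and use polar coordinates for $x$. The left-hand side becomes
\[
\omega_{d+2}\int_0^\infty r^{k-1}\int_{\sum v_j=-e_1}f(r,t)\prod_{j=1}^m\frac{|v_j|^{k_j-d-2}}{\omega_{d+2}}\dd v_1\cdots\mathrm dv_{m-1}\dd r,
\]
where $v_j=(h_j,p_j)\in\R\times\R^{d+1}$ and $t_j=h_j/|v_j|$. The inner measure is
\[
\prod_{j=1}^m\frac{\omega_{d+1}(1-t_j^2)^{(d+2-k_j)/2}}{\omega_{d+2}\,\rho b_j}\;
\rho^{k-d-2}\dd\rho\,\nu(\mathrm db)\dd h_1\cdots\mathrm dh_{m-1}.
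\]
For fixed $b$, use $s\in\{S>0\}$ as the variable, so that $\rho=1/S$ and $h_j=\rho b_js_j$. The Jacobian is $\rho\prod_{j=1}^m(\rho b_j)$. Since $\mathrm ds_j=(1-t_j^2)^{-3/2}\dd t_j$, the result follows from \eqref{eq:Hnu}.
\end{proof}

\subsection{Random flats and the passage to dimension $d+2$}
Under $\E_N$, let $Q_j$ be independent uniform $k_j\times N$ matrices with orthonormal rows. Stack them into a $k\times N$ matrix $Q$ and put $\Gamma=QQ^\top$. The next lemma is a form of the classical fact that weighting a Wishart law by the determinant adds two degrees of freedom. Its use here is reminiscent of the dimensional reduction of Parisi and Sourlas \cite{PS}.

\begin{lem}\label{lem:shift}
For $k\le d$ and measurable $f\ge0$,
\[
\E_d[\det\Gamma\,f(\Gamma)]=C_\bk\,\E_{d+2}f(\Gamma),\qquad C_\bk=\frac{(d)_k}{\prod_j(d)_{k_j}}.
\]
\end{lem}

\begin{proof}
Let $G$ be a standard Gaussian $k\times N$ matrix with row blocks $G_j$. Put $\Sigma=GG^\top$ and $\Sigma_j=G_jG_j^\top$. We can take $Q_j=\Sigma_j^{-1/2}G_j$, and these matrices are independent of the $\Sigma_j$. Then $\Gamma$ is a function of $\Sigma$, and $\det\Sigma=\det\Gamma\prod\det\Sigma_j$. The density of $\Sigma$ is proportional to $(\det\Sigma)^{(N-k-1)/2}\ee^{-\operatorname{tr}\Sigma/2}$, and $\E_N\det\Sigma=(N)_k$; see \cite[Section~3.2]{Muirhead}. Thus
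\[
\prod_j(d)_{k_j}\cdot\E_d[\det\Gamma\,f(\Gamma)]=\E_d[\det\Sigma\,f(\Gamma)]=(d)_k\,\E_{d+2}f(\Gamma).\qedhere
\]
\end{proof}

Let $E_j\subset\R^d$ be independent uniformly rotated flats of codimensions $k_j$, at distances $\delta_j$ from $0$. If $k\le d$, their normal spaces are almost surely linearly independent. The point $x$ of least norm in $\bigcap E_j$ then has a unique decomposition
\begin{equation}\label{eq:lagrange}
-x=v_1+\dots+v_m,\qquad v_j\perp E_j.
\end{equation}

\begin{lem}\label{lem:flats}
The following holds for almost every $\delta\in(0,\infty)^m$. If $k>d$, then $\bigcap E_j=\varnothing$ almost surely. If $k\le d$, then $r=|x|$ and $t_j=\langle x,v_j\rangle/(r|v_j|)$ have joint law
\begin{equation}\label{eq:flats}
\frac{(d)_k}rH_\bk(t)\prod_{j=1}^m\left[\frac{\omega_{d+2-k_j}}{(d)_{k_j}\omega_{d+2}}
\Bigl(1-\frac{\delta_j^2}{r^2}\Bigr)_+^{(d-k_j)/2}\zeta_j(r;\mathrm dt_j)\right]\mathrm dr,
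\end{equation}
where $\zeta_j(r;\cdot)$ is the image of surface measure on $\bS^{k_j-1}$ under $u\mapsto\delta_ju_1/r$.
\end{lem}

\begin{proof}
Represent $E_j$ as $\{x:Q_jx=c_j\}$ with $|c_j|=\delta_j$. Its law does not depend on the direction of $c_j$. If $k>d$, the range of $Q$ is a null set in $\R^k$, and Fubini's theorem gives the first claim.

Let $k\le d$ and write $v_j=Q_j^\top y_j$. Then
\[
c=-\Gamma y,\qquad r^2=\langle y,\Gamma y\rangle,\qquad t_j=\frac{\langle c_j,y_j\rangle}{r|y_j|}.
\]
Thus $(\delta,r,t)$ is a function of $(\Gamma,y)$, defined for almost every $y$. Substituting $c=-\Gamma y$ and applying Lemma~\ref{lem:shift}, we get
\begin{equation}\label{eq:shifted}
\int_{\R^k}\E_df(\delta,r,t)\dd c=C_\bk\int_{\R^k}\E_{d+2}f(\delta,r,t)\dd y.
\end{equation}

On the right, put $a_j=|y_j|$, $U_j=Q_j^\top y_j/a_j$ and $x=-\sum a_jU_j\in\R^{d+2}$. Then $r=|x|$, $t_j=\langle x,U_j\rangle/r$ and $\delta_j=|Q_jx|$. The $U_j$ are independent and uniform. Given them, the row spaces of the $Q_j$ are independent, and the $j$-th is uniform among the $k_j$-spaces containing $U_j$. Hence
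\[
\delta_j^2=r^2\bigl(t_j^2+(1-t_j^2)\xi_j\bigr),
\]
where the $\xi_j$ are independent of each other and of the $U_i$, and $\xi_j$ is distributed as the squared norm of the first $k_j-1$ coordinates of a uniform point on $\bS^d$. By \eqref{eq:flight}, the right-hand side of \eqref{eq:shifted} is
\[
C_\bk\prod_j\omega_{k_j}\int_0^\infty r^{k-1}\int H_\bk(t)\,\E_\xi f(\delta,r,t)\prod_j\beta(\mathrm dt_j)\dd r.
\]
When $t_j$ has law $\beta$, the pair $(rt_j,\delta_j)$ is distributed as the first coordinate and the norm of the projection to $\R^{k_j}$ of a uniform point on $r\bS^{d+1}$. That projection has density
\begin{equation}\label{eq:proj}
\frac{\omega_{d+2-k_j}}{\omega_{d+2}}\,r^{-k_j}\Bigl(1-\frac{|c_j|^2}{r^2}\Bigr)_+^{(d-k_j)/2},\qquad c_j\in\R^{k_j}.
\end{equation}
Pass to polar coordinates in each $c_j$ on both sides of \eqref{eq:shifted}. Uniqueness of disintegration with respect to $\delta$ gives \eqref{eq:flats}.
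\end{proof}

\subsection{Generic polytopes}
\begin{lem}\label{lem:poly}
Let $K_1,\dots,K_m$ be $d$-dimensional polytopes with $c_F\ne0$ for every proper face $F$. For almost every $\eta\in(0,\infty)^m$, the assertion of Theorem~\ref{thm:rot} about the density of $D$ holds for $\eta_1K_1,\dots,\eta_mK_m$.
\end{lem}

\begin{proof}
For almost every $\eta$, Lemma~\ref{lem:flats} applies to the affine hulls of every choice of proper faces from two or more different dilated polytopes. Fix such an $\eta$ and absorb it into the $K_j$.

A point $x$ of the intersection has least norm if and only if $-x$ belongs to the normal cone at $x$. For an intersection of polytopes, this cone is the sum of their normal cones. Let $F_j$ be the face with $x\in\relint\vartheta_jF_j$, and let $k_j$ be its codimension. If $|J|\le1$, then $D\le R$. Almost surely $|\bk|\le d$, by Lemma~\ref{lem:flats}.

It follows that, up to a null set, $\{R<D<\infty\}$ is partitioned by the following events, indexed by $J$ and by proper faces $(F_j)_{j\in J}$ with $|J|\ge2$ and $|\bk|\le d$. The vectors in \eqref{eq:lagrange}, formed for $E_j=\vartheta_j\aff F_j$, $j\in J$, satisfy $|x|>R$ and
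\[
x\in\relint\vartheta_jF_j,\quad v_j\in\vartheta_jN_{F_j}\quad(j\in J),
\qquad x\in\operatorname{int}\vartheta_jK_j\quad(j\notin J).
\]
On such an event, $D=|x|=r$.

Condition on the flats $E_j$. The conditions with $j\notin J$ contribute independent factors $q(K_j,r)$. For $j\in J$, replace $\vartheta_j$ by $\vartheta_j\varrho_j$, where $\varrho_j$ is an independent Haar element of the group $O(d-k_j)\times O(k_j-1)$ preserving $\aff F_j$. This changes neither the law of $\vartheta_j$ nor the flat $E_j$. It shows that all the vectors $\vartheta_j^{-1}x$ and $\vartheta_j^{-1}v_j/|v_j|$ are conditionally independent, and uniform on
\[
\aff F_j\cap r\bS^{d-1}\qquad\text{and}\qquad
\{u\in\bS^{d-1}:u\perp\aff F_j,\ \langle c_{F_j},u\rangle=rt_j\},
\]
respectively. The first condition therefore contributes $\alpha_{F_j}(r)$. The second turns $\zeta_j(r;\cdot)$ into the image of surface measure on $N_{F_j}\cap\bS^{d-1}$ under $u\mapsto\langle c_{F_j},u\rangle/r$. Insert these factors in \eqref{eq:flats} and sum over the faces. By \eqref{eq:mupoly}, the result is \eqref{eq:g}.
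\end{proof}

\subsection{Proof of Proposition~\ref{prop:mu}}\label{sec:mu}
\emph{Step 1: The extension.}
Let $x=\pr_K(y)$ be the metric projection of $y$ onto $K$. For almost every $y$, define $M_z=z\,\mathrm{Id}+(1-z)\nabla\pr_K(y)$ and coefficients $\Theta_k(y)$ by
\[
\langle x,\adj(M_z)\,\nabla\pr_K(y)\,x\rangle=\sum_kz^k\Theta_k(y).
\]
Choose a continuous $\chi\ge0$ with compact support in $(0,\infty)$ and $\int\chi(a)a^{k-1}\dd a=1$. For continuous $f$ set
\begin{equation}\label{eq:extension}
\int f\dd\Lambda_k(K)=\int_{\R^d\setminus K}\chi(|y-x|)\,f\Bigl(x,\frac{y-x}{|y-x|}\Bigr)\Theta_k(y)\dd y.
\end{equation}
If $K$ is a polytope and $y\in\relint F+\relint N_F$, then $\nabla\pr_K(y)$ is the orthogonal projection onto the direction space of $F$. The polynomial above is then $z^{d-\dim F}|x-c_F|^2$, so \eqref{eq:extension} agrees with \eqref{eq:Lambda}.

If uniformly Lipschitz maps converge locally uniformly, all minors of their derivatives converge weakly-$*$ in $L^\infty$ on bounded sets \cite[Section~8.3]{Dac}. When $K^n\to K$, this applies to $y\mapsto zy+(1-z)\pr_{K^n}(y)$. Since
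\[
(1-z)\adj(M_z)\nabla\pr_K=\det(M_z)\,\mathrm{Id}-z\adj(M_z),
\]
the functions $\Theta_k$ converge weakly-$*$ as well. So \eqref{eq:extension} is continuous in $K$. By approximation with polytopes, it defines a nonnegative measure which does not depend on $\chi$.

\medskip\noindent
\emph{Step 2: Bounded variation in $r$.}
Formula \eqref{eq:g} multiplies several measures at the same radius, so we need more than weak convergence of $\Lambda_k$. Let $K$ be a $d$-dimensional polytope in a fixed ball, and let $p\in\mathbb N_0$. Constants $C$ depend only on this ball, $d$ and $p$. For $\dim F=d-k$ put $\gamma_F=\int_{N_F\cap\bS^{d-1}}\langle c_F,u\rangle^p\dd u$. By \eqref{eq:mupoly},
\[
\Xi_p(r):=\omega_d(d-1)_k\,r^{d-k+p}\int t^p\mu_k(K,r;\mathrm dt)
=\sum_F\gamma_F\,\omega_{d-k}(r^2-|c_F|^2)_+^{(d-k)/2}\alpha_F(r).
\]
The coefficient of $\gamma_F$ is the flux of $x-c_F$ through the spherical part of the boundary of $F\cap r\bB$, where $\bB$ is the unit ball. Let $n_{F,G}$ be the outer unit normal of $F$, within $\aff F$, at its facet $G$. Writing $|\cdot|$ for the volume in the dimension of the face, the divergence theorem gives, for almost every $r$,
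\begin{equation}\label{eq:BV}
\Xi_p(r)=(d-k)\sum_F\gamma_F|F\cap r\bB|-\sum_{\dim G=d-k-1}\gamma'_G|G\cap r\bB|,
\qquad\gamma_G'=\sum_{F\supset G}\langle c_G,n_{F,G}\rangle\gamma_F.
\end{equation}

The cones $N_F$ with $F\supset G$ are the facets of $N_G$. Their outer normals are $-n_{F,G}$, and $\langle c_G,v\rangle=\langle c_F,v\rangle$ on $N_F$. Hence the field $\ee^{-|v|}\langle c_G,v/|v|\rangle^p\,c_G$ has flux $-(k-1)!\,\gamma_G'$ out of $N_G$. Its divergence is at most $C\ee^{-|v|}(1+|v|^{-1})$ in absolute value, and $\dim N_G\ge2$. A second application of the divergence theorem yields
\[
|\gamma_G'|\le C\,|N_G\cap\bS^{d-1}|.
\]
Clearly also $|\gamma_F|\le C|N_F\cap\bS^{d-1}|$. The functions of $r$ in the sums in \eqref{eq:BV} are non-decreasing. So, after a change on a null set, the supremum and the total variation of $\Xi_p$ are at most $C(V_{d-k}(K)+V_{d-k-1}(K))\le C$.

\medskip\noindent
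\emph{Step 3: The disintegration.}
Let $d$-dimensional polytopes $K^n$ converge to a convex body $K$. Apply Helly's selection theorem for all $p$, with a diagonal argument. Along a subsequence, for almost every $r$,
\begin{equation}\label{eq:conv}
r^{d-k}\mu_k(K^n,r;[-1,1])\le C,\qquad
\mu_k(K^n,r;\cdot)\to\mu_k(K,r;\cdot)\ \text{ weakly on }[-1,1],
\end{equation}
where the limit defines $\mu_k(K,r;\cdot)$. Step~1 and dominated convergence give \eqref{eq:mu} for $f\in C_c((0,\infty)\times[-1,1])$.

In \eqref{eq:Lambda} we have $|x-c_F|^2\le|x|^2-\langle x,u\rangle^2$. The open set on which the right-hand side is less than $\eps$ therefore has $\Lambda_k(K^n)$-measure at most $C\eps$, and the same holds for $\Lambda_k(K)$. Thus there is no mass at $x=0$ or at $t=\pm1$. This proves \eqref{eq:mu}, which in turn determines $\mu_k$ for almost every $r$. Differentiating \eqref{eq:mu} in $r$ gives a version that is jointly measurable in $(K,r)$. \qed

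\subsection{Passage to arbitrary convex bodies}
Always $D\ge R$. If $R=0$, then $D=0$. If $R=R_j>0$, then $\vartheta_jK_j$ meets $R\bB$ in a single point, which is uniform on the sphere. Hence $\P[D=R]=\prod_{i\ne j}q(K_i,R_j)$. Since $q(K_i,r)=0$ for $0<r\le R_i$, this agrees with the first two terms of \eqref{eq:rot}, also when the maximum is attained more than once. Moreover, $g=0$ almost everywhere on $(0,R)$. It remains to prove that
\begin{equation}\label{eq:test}
\E\psi(D)=\int\psi(r)g(r)\dd r\qquad\text{for }\psi\in C_c((R,\infty)),\quad\psi(\infty):=0.
\end{equation}

Approximate each $K_j$ by polytopes which contain it in their interiors. After small translations and dilations, we obtain polytopes $K_j^n\supset K_j$, with $K_j^n\to K_j$, for which the conclusion of Lemma~\ref{lem:poly} holds. Thus \eqref{eq:test} holds for the corresponding $D^n$ and $g^n$. For fixed rotations, $D^n\le D$, and every limit of common points of the $\vartheta_jK_j^n$ is a common point of the $\vartheta_jK_j$. Hence $D^n\to D$ in $[0,\infty]$, and $\E\psi(D^n)\to\E\psi(D)$.

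Also $q(K_j^n,r)\to q(K_j,r)$ for every $r$. Pass to a subsequence along which \eqref{eq:conv} holds for all $j$ and $k$. The support function of $K_j^n$ is at least $-R$ on the unit sphere, so $\mu_k(K_j^n,r;\cdot)$ is carried by $[-R/r,1)$. By Lemma~\ref{lem:H}, the kernel $H_\bk$ is bounded on the product of these intervals, uniformly for $r$ in the support of $\psi$. It is continuous away from the sets $\{t_j=1\}$, which the limit measures do not charge. Therefore $g^n\to g$ boundedly almost everywhere on the support of $\psi$. This proves \eqref{eq:test} and the theorem. \qed

\section{Gaussian polytopes}

\subsection{Proof of Proposition~\ref{prop:gauss}}
Let $X_1,\dots,X_n$ be the sample and let $\ell=d+1-k\le n$; for $\ell>n$ there are no faces of codimension $k$ and $w_{n,k}=0$. Let $F$ be the convex hull of $X_1,\dots,X_\ell$, and let $V$ be the matrix with columns $X_i-X_1$, $2\le i\le\ell$. The parametrization $x=\sum\lambda_iX_i$ of $F$ has Jacobian $\sqrt{\det V^\top V}$ with respect to $\mathrm d\lambda=\mathrm d\lambda_2\cdots\mathrm d\lambda_\ell$. This measure gives $\Delta$ the mass $1/(\ell-1)!$.

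\begin{proof}[Proof of (a)]
We use the Blaschke--Petkantschin type identity
\[
\int\int_{\bS^{d-1}\cap\ker V^\top}f(V,u)\dd u\dd V
=\int_{\bS^{d-1}}\int_{(u^\perp)^{\ell-1}}f(V,u)\sqrt{\det V^\top V}\dd V\dd u.
\]
It follows by applying the coarea formula to $(V,u)\mapsto V^\top u$ in either variable: on the zero set the two Jacobians are $\sqrt{\det V^\top V}$ and $1$.

On the right, $X_i=Y_i+hu$ with $Y_i\in u^\perp\cong\R^{d-1}$. The Gaussian density splits into $\varphi^\ell(h)$ and the standard normal density of the $Y_i$. Up to a null set, $F$ is a face with $u\in N_F$ exactly when $\langle X_i,u\rangle<h$ for all $i>\ell$, which has probability $\Phi^{n-\ell}(h)$. Write $h=\langle x,u\rangle$ and $\rho=\sqrt{|x|^2-h^2}$, and let $\pr_V$ be the projection onto the column space of $V$. We obtain
\begin{equation}\label{eq:BP}
\E\int f(h,\rho)\dd\Lambda_k(P)=\binom n\ell\omega_d\int_\R\varphi^\ell(h)\Phi^{n-\ell}(h)
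\int_\Delta\E\bigl[\det(V^\top V)\,|\pr_Vy|^2f(h,|y|)\bigr]\dd\lambda\dd h,
\end{equation}
where $y=\sum\lambda_iY_i$ is centred normal in $\R^{d-1}$ with covariance $|\lambda|^2\mathrm{Id}$.

By rotational invariance we may condition on $y=\rho e_1$. By the Cauchy--Binet formula, $\det(V^\top V)|\pr_Ve_1|^2$ is the sum of the squares of the $\binom{d-2}{\ell-2}$ maximal minors of $V$ which contain the first row. Each of them is distributed, up to sign, as
\[
\det\Bigl(\one,\ \frac{\rho\lambda}{|\lambda|^2}+Z_1,\ Z_2,\dots,Z_{\ell-1}\Bigr),
\]
where $\one=(1,\dots,1)^\top\in\R^\ell$ and the $Z_i$ are independent standard normal vectors in $\lambda^\perp$. The components of $\one$ along $\lambda$ and in $\lambda^\perp$ have squared lengths $|\lambda|^{-2}$ and $\ell-|\lambda|^{-2}$. By linearity in the second column, the second moment of this determinant is
\[
\frac{(\ell-1)!}{|\lambda|^2}+\frac{\rho^2}{|\lambda|^2}\bigl(\ell-|\lambda|^{-2}\bigr)(\ell-2)!.
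\]
Consequently, the integral over $\Delta$ in \eqref{eq:BP} equals
\[
2\pi\omega_{d-1}\binom{d-2}{\ell-2}\int_0^\infty f(h,\rho)W_\ell(\rho)\rho^d\dd\rho.
\]
The constant is $\omega_{d+1}(d-1)_k/(k-1)!$, so that
\begin{equation}\label{eq:meanLambda}
\E\int f(h,\rho)\dd\Lambda_k(P)=\omega_d\,\omega_{d+1}(d-1)_k\int_\R\int_0^\infty f(h,\rho)\,w_{n,k}(h,\rho)\rho^d\dd\rho\dd h.
\end{equation}
Substitute $h=rt$, $\rho=r\sqrt{1-t^2}$ and compare with \eqref{eq:mu}.
\end{proof}

\begin{proof}[Proof of (b)]
Up to a null set, the point of $P$ nearest to $0$ lies in $\relint F$ exactly when $c_F\in F$ and $\langle X_i,c_F\rangle>|c_F|^2$ for all $i>\ell$. Given $F$, the second condition has probability $\Phi^{n-\ell}(-|c_F|)$.

The barycentre of $X_1,\dots,X_\ell$ is independent of $V$ and normal with covariance $\mathrm{Id}/\ell$. Its component orthogonal to the columns of $V$ is $c_F$, while the event $\{c_F\in F\}$ depends only on $V$ and the other component. So $|c_F|$ is independent of this event, and has density
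\begin{equation}\label{eq:cF}
\omega_k\,\ell^{k/2}(2\pi)^{(\ell-k)/2}r^{k-1}\varphi^\ell(r).
\end{equation}
Integrating over the other component gives
\[
\P[c_F\in F]=\Bigl(\frac\ell{2\pi}\Bigr)^{(\ell-1)/2}\int_\Delta
\E\Bigl[\sqrt{\det V^\top V}\,\exp\Bigl\{-\frac\ell2\Bigl|\sum_i(\lambda_i-\tfrac1\ell)X_i\Bigr|^2\Bigr\}\Bigr]\dd\lambda.
\]
For $\ell\ge2$, choose an orthonormal basis of $\one^\perp$ whose first vector is parallel to $\lambda-\one/\ell$. Gram--Schmidt orthogonalization then gives $\sqrt{\det V^\top V}=\sqrt\ell\,\chi_d\chi_{d-1}\cdots\chi_{k+1}$, with independent chi variables, and the exponent is $-(\ell|\lambda|^2-1)\chi_d^2/2$. We have $\E\chi_p=\sqrt{2\pi}\,\omega_p/\omega_{p+1}$ and $\E[\chi_d\ee^{-s\chi_d^2/2}]=(1+s)^{-(d+1)/2}\E\chi_d$. Hence
\[
\P[c_F\in F]=\frac{\ell^{-k/2}\,\omega_{k+1}}{(\ell-1)!\,\omega_{d+1}}(2\pi)^{(d+1)/2}W_\ell(0),
\]
which is also true for $\ell=1$. Multiply by \eqref{eq:cF} and by $\binom n\ell\Phi^{n-\ell}(-r)$. By \eqref{eq:omega}, the product is $\omega_{d+2}(d)_kr^{k-1}w_{n,k}(-r,0)$. Now sum over $k$.
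\end{proof}

\begin{proof}[Proof of (c)]
The first equality is rotational invariance. If $n\le d$, then $\P[x\in P]=0$, and the integrand in \eqref{eq:A} is zero or odd in $x_1$. Let $n>d$ and $r>0$. The field $x/|x|^d$ is divergence free on $P\setminus r\bB$, so
\[
\omega_d\,q(P,r)=\int_{\partial P\setminus r\bB}\frac{\langle x,u\rangle}{|x|^d}\dd x
=\int\one_{\{|x|>r\}}\frac{h}{\rho^2|x|^d}\dd\Lambda_1(P).
\]
Here we used that $|x-c_F|=\rho$ on a facet. The first integrand is bounded and the surface area of $P$ is integrable, so we may take expectations. Formula \eqref{eq:meanLambda} and the identity $(d-1)\omega_{d+1}=2\pi\omega_{d-1}$ give \eqref{eq:A}. For $r=0$, let $r\downarrow0$ and use that $0\notin\partial P$ almost surely.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauss}}
Apply Theorem~\ref{thm:rot} conditionally on $K_j=\sigma_jP_j$, and take expectations using Proposition~\ref{prop:gauss}. Note that $\mu_k(\sigma K,r;\cdot)=\mu_k(K,r/\sigma;\cdot)$, and similarly for $q$. The first term of \eqref{eq:rot} gives $\prod A_{n_j}(0)$. By parts (b) and (c) and polar coordinates in $\R^{d+2}$, the second gives the terms of \eqref{eq:gauss} with $|J|=1$. By parts (a) and (c), a term with $|J|\ge2$ gives
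\[
(d)_{|\bk|}\int_0^\infty r^{|\bk|-1}\prod_{j\notin J}A_{n_j}\Bigl(\frac r{\sigma_j}\Bigr)
\int H_\bk(t)\prod_{j\in J}\frac{\omega_{d+2}}{\sigma_j^{k_j}}\,
w_{n_j,k_j}\Bigl(\frac{rt_j}{\sigma_j},\frac{r\sqrt{1-t_j^2}}{\sigma_j}\Bigr)\beta(\mathrm dt_j)\dd r.
\]
By \eqref{eq:flight}, with $v_j=a_jU_j$, this is the corresponding term of \eqref{eq:gauss}. In every term $|x|$ is the value of $D$, which proves the last assertion. \qed

\section{Proof of Theorem~\ref{thm:threshold}}
Suppose first that $0<\theta<\infty$, and put $\eps=\sqrt{\pi/2}\,/n$. Positive constants $c,C$ depend only on $d$ and $\theta$, and $n$ is assumed large.

\medskip\noindent
\emph{Step 1: Asymptotics of the factors.}
Radial projection of $\Delta\subset\R^d$ onto the sphere gives
\[
\int_\Delta|\lambda|^{-d-1}\dd\lambda=\int_{\bS^{d-1}\cap\R_+^d}\sum_iu_i\dd u=d\,2^{1-d}\kappa_{d-1}.
\]
Thus $W_d(0)=(2\pi)^{-(d+1)/2}d!\,2^{1-d}\kappa_{d-1}$. We have $(2\Phi(\eps h))^n\to\ee^h$ and $2\Phi(\eps h)\le1+|h|/n$. Together with \eqref{eq:w} and \eqref{eq:omega}, this yields
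\begin{equation}\label{eq:wlimit}
m\eps\,\omega_{d+2}\,w_{n,1}(\eps h,\eps\rho)\to\frac\theta d\,\ee^h,
\qquad m\eps^kw_{n,k}(\eps h,\eps\rho)\le Cn^{2-2k}\ee^{|h|},
\end{equation}
where the convergence is locally uniform. By \eqref{eq:A},
\begin{equation}\label{eq:Aprime}
-A_n'(r)=2\pi\int_{\bS^{d-1}}u_1\,w_{n,1}\Bigl(ru_1,r\sqrt{1-u_1^2}\Bigr)\dd u.
\end{equation}
Hence $-m\eps A_n'(\eps s)\to\theta I'(s)$ locally uniformly. Since $m(1-A_n(0))\to\theta$ by \eqref{eq:wendel},
\begin{equation}\label{eq:Alimit}
A_n(\eps s)^m\to\ee^{-\theta I(s)}.
\end{equation}
Next, pair $u$ with $-u$ in \eqref{eq:Aprime} and keep only $u_1\ge1/2$. For $0\le r\le1$, Bernoulli's inequality gives
\[
-mA_n'(r)\ge cn\bigl((2\Phi(r/2))^{n-d}-1\bigr)\ge cn^2r.
\]
As $A_n$ is non-increasing, it follows that
\begin{equation}\label{eq:Abound}
A_n(r)^{m-d}\le\exp\{-cn^2\min(r,1)^2\}\qquad(r\ge0).
\end{equation}

\medskip\noindent
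\emph{Step 2: The limit of the sum.}
If the factors $A_n$ are deleted from a term of the sum in \eqref{eq:gauss}, what remains is a term of the same formula for the subfamily $J$. It is therefore at most $1$. By \eqref{eq:Abound}, the region $|x|>1$ contributes at most $(m+1)^d\ee^{-cn^2}$ in total. This tends to $0$ because $\log m=O(n)$.

In the region $|x|\le1$, replace $v_j$ by $\eps v_j$ and write $x=\eps y$. Group the terms according to the ordered list of the positive entries of $\bk$. There are finitely many such lists, and each occurs $\binom m{|J|}$ times. By \eqref{eq:wlimit} and \eqref{eq:Abound}, the integrand of a group is at most
\[
C\,n^{2(|J|-|\bk|)}\,\ee^{d|y|-c|y|^2}\prod_{j\in J}|v_j|^{k_j-d-2}.
\]
This is integrable: since $|\bk|<d+2$, the convolution of the Riesz kernels $|v|^{k_j-d-2}$ is a finite multiple of $|y|^{|\bk|-d-2}$. Groups with some $k_j\ge2$ therefore vanish in the limit. For the list consisting of $k$ ones, we have $(d)_k\binom mk\sim\binom dk m^k$. Dominated convergence, \eqref{eq:wlimit} and \eqref{eq:Alimit} give the $k$-th term of $G_d(\theta)$. The remaining term $A_n(0)^m$ tends to $\ee^{-\theta}$.

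\medskip\noindent
\emph{Step 3: The cases $\theta=0$ and $\theta=\infty$.}
If $\theta=0$, the probability is at least $A_n(0)^m$, which tends to $1$. If $\theta=\infty$, discarding polytopes shows that its upper limit is at most $G_d(\theta')$ for every $\theta'\in(0,\infty)$. Since $I\ge1$, we have $\ee^{-\theta'I}\le\ee^{1-\theta'}\ee^{-I}$ for $\theta'\ge1$. Hence $G_d(\theta')\le(\theta')^d\ee^{1-\theta'}G_d(1)$, which tends to $0$ as $\theta'\to\infty$. \qed

\end{document}
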